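\documentclass[conference,10pt]{IEEEtran}
\usepackage{times,amsmath,amssymb,amsthm}

\newcommand{\s}{{\bf s}}
\newcommand{\x}{{\bf x}}
\newcommand{\rd}{{\bf r}}
\newcommand{\Rs}{\mathcal{R}}
\newcommand{\lcrit}{\ell_{\rm crit}}
\newcommand{\lacrit}{\tilde\ell_{\rm crit}}
\newcommand{\linter}{\ell_{\rm inter}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{question}{Question}

\begin{document}

\title{Can Read Erasures Be Corrected by Counting?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Long sequencing reads resolve repeats, but they may contain errors.
Shomorony, Courtade and Tse proved that a genome is determined by its
adversarially erased reads once the read length exceeds a threshold
set by its exact and approximate repeats. We give a short,
self-contained proof of this theorem with the same threshold. The
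multiplicity of a word in the genome is obtained by counting the
places where it fits in the reads, dividing by the number of windows
per read, and rounding down. This formula replaces the analysis of
candidate assemblies in the original proof.
\end{abstract}

\section{Introduction}

A DNA sequencer reports fragments of a genome, called \emph{reads},
without saying where they came from. Whether the genome can be
recovered depends on how the read length $L$ compares with the lengths
of its repeats. Errors make the task harder, since they can hide the
few bases that distinguish two similar regions. How much extra read
length makes up for them?

For error-free reads, one from each position, Ukkonen \cite{Ukk} and
Pevzner \cite{Pev95} traced all ambiguity to interleaved and triple
repeats. Their work gives a length $\lcrit$ above which reconstruction
is unique, and Bresler, Bresler and Tse \cite{BBT} carried this
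analysis over to randomly located reads. Shomorony, Courtade and Tse
\cite{SCT} then allowed an adversary to erase up to $D$ symbols of each
read and up to $D$ readings of each base. They showed that a genome
$\s$ is still determined when $L$ exceeds
\[
\lacrit(\s,D)=\min_{k\ge\lcrit(\s)}\big[k+D\cdot M_\s(D,k+1)\big],
\]
where $M_\s(D,k+1)$ is the largest number of length-$(k+1)$ segments of
$\s$ lying within Hamming distance $D$ of a single word.

The proof in \cite{SCT} first shows that any competing genome has the
same length-$(k+1)$ segments as $\s$, and then applies the noiseless
result. For the first step, it fixes a competing assembly and maps the
reads covering the copies of a word back to $\s$. It partitions these
reads by their true alignment, argues that enough parts are large, and
concludes with Hall's marriage theorem.

In this paper, we do that step with a statistic of the reads alone.
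Let $N(\x)$ be the number of length-$(k+1)$ windows in the reads that
agree with a word $\x$ wherever they are not erased. Each copy of $\x$
in $\s$ contributes exactly $L-k$ to $N(\x)$. All other positions
together contribute at most $D\cdot M_\s(D,k+1)$. If the latter number
is smaller than $L-k$, then $\x$ occurs exactly
\[
\left\lfloor \frac{N(\x)}{L-k}\right\rfloor
\]
times in $\s$. The argument involves no permutation of the reads, no
selection of large parts and no matching. We also include a short proof
of the noiseless result, so that no outside theorem is needed.

The two-step plan, the word-by-word comparison of multiplicities, and
the roles of the two erasure constraints all come from \cite{SCT}.
Breaking reads into short words goes back to Idury and Waterman
\cite{IW}, and trusting the frequent words is a standard way to correct
errors \cite{PTW}. For random substitutions, expected word counts are
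expressed as sums over genome positions in, for example, \cite{RK}. Our
contribution is the observation that a suitable count gives the exact
multiplicities in the worst case, under precisely the hypothesis of
\cite{SCT}.\footnote{Our comparisons refer to the text of \cite{SCT}.
We have not been able to consult the journal version \cite{SCTj}.}

Adversarial read errors have also been studied for approximate
reconstruction of a random genome \cite{GMR}, and for strings that are
encoded before being read \cite{GM,MY}. The theorem considered here
asks for exact recovery of a given, uncoded sequence.

\section{Problem Setting}

We use the model of \cite{SCT}. A genome $\s$ is a circular sequence of
length $G$ over $\Sigma=\{a,c,g,t\}$. Positions are taken modulo $G$,
and sequences that differ by a cyclic shift are regarded as equal. We
write $\s_u^\ell=(s[u],\dots,s[u+\ell-1])$, and $d_H$ denotes Hamming
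distance.

\subsection{The $L$-Spectrum}

The \emph{$L$-spectrum} $\Rs_{L,0}(\s)$ is the multiset
$\{\s_1^L,\dots,\s_G^L\}$. For a word $\x$ of length $\ell$, let
\[
c_\s(\x)=\big|\{u\in\{1,\dots,G\}:\s_u^\ell=\x\}\big|
\]
be its multiplicity in $\s$. The multiplicities of the words of length
$\ell$ specify the $\ell$-spectrum, and they add up to $G$.

\subsection{Adversarial Erasures}

We observe the unlabeled multiset of reads $\rd_1,\dots,\rd_G$. For
$0\le j<L$, the entry $r_i[j]$ is either $s[i+j]$ or the erasure symbol
$\varepsilon$. The erasures are arbitrary, subject to two constraints:
\begin{enumerate}
\item[(a)] no read contains more than $D$ erasures;
\item[(b)] for each position $u$, no more than $D$ of the $L$ readings
$r_{u-j}[j]$, $0\le j<L$, of the base $s[u]$ are erased.
\end{enumerate}
Any such multiset is denoted by $\Rs_{L,D}(\s)$. A circular sequence
$\hat\s$ of length $G$ is \emph{consistent} with it if the same
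multiset can be obtained from $\hat\s$ under these rules.

\begin{question}\label{q}
For which $L$ is $\s$ the only sequence consistent with
$\Rs_{L,D}(\s)$, whatever the adversary erases?
\end{question}

\section{The Noiseless Case}

A \emph{repeat} of length $\ell$ at positions $u,v$ is an equality
$\s_u^\ell=\s_v^\ell$ that extends in neither direction, so that
$s[u-1]\ne s[v-1]$ and $s[u+\ell]\ne s[v+\ell]$. Following \cite{SCT},
repeats at $a_1,a_2$ and at $b_1,b_2$ are \emph{interleaved} if their
positions can be represented by integers with
\begin{equation}\label{inter}
a_1<b_1\le a_2<b_2<a_1+G .
\end{equation}
The length of the pair is that of its shorter repeat. Let $\linter(\s)$
be the greatest length of an interleaved pair (zero if there is none),
and let $\lcrit(\s)=\linter(\s)+1$.

\begin{theorem}[Ukkonen \cite{Ukk}, Pevzner \cite{Pev95}]\label{clean}
If $k\ge\lcrit(\s)$ and $\Rs_{k+1,0}(\hat\s)=\Rs_{k+1,0}(\s)$, then
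$\hat\s=\s$.
\end{theorem}

This result is quoted in \cite{SCT}. We prove it for completeness, and
claim no novelty for the method: it uses Pevzner's description of a
sequence as a walk \cite{Pev89} and the familiar picture of repeated
vertices as chords of a circle (cf.\ \cite{ABCS}).

Given a closed walk in a directed graph, place its steps in order
around a circle. Join two steps by a \emph{chord} if they leave the
same vertex by different edges. Two chords \emph{meet} if they cross or
share an endpoint.

\begin{lemma}\label{walk}
If no two chords of a closed walk $W$ meet, then every closed walk $W'$
with the same multiset of edges is a cyclic shift of $W$.
\end{lemma}

\begin{proof}
We use induction on the length of $W$. A step on no chord is
\emph{forced}: its edge is the only one by which $W$, and hence $W'$,
leaves that vertex. If there are no chords, the two walks coincide once
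they are started at the same vertex.

Otherwise, number the steps so that steps $0$ and $m$ form a chord,
with $m\ge1$ as small as possible. Steps $1,\dots,m-1$ are forced,
since a chord with one endpoint among them would have both endpoints
there, contrary to minimality. Steps $0,\dots,m-1$ form a closed walk
$C$ based at some vertex $w$. The walk $W'$ uses the first edge of $C$,
and must then follow $C$ to its end.

Delete this copy of $C$ from both walks. Their edge multisets remain
equal and no new chord appears, so the shortened walks coincide by
induction. Now $W$ leaves $w$ only at steps $0$ and $m$, because a
third such step would form a chord with one of these two. Thus the
shortened walk visits $w$ just once, and inserting $C$ there gives both
$W$ and $W'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{clean}]
Regard each word of length $k+1$ as an edge from its last $k$ symbols
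to its first $k$ symbols. Read from right to left, $\s$ is a closed
walk whose step at position $u$ leaves the vertex $\s_u^k$ by the edge
$\s_{u-1}^{k+1}$. This walk determines $\s$, and its edges form
$\Rs_{k+1,0}(\s)$.

A chord between positions $u$ and $v$ means that $\s_u^k=\s_v^k$ and
$s[u-1]\ne s[v-1]$. This mismatch recurs $G$ positions later, so the
match extends rightward to a repeat at $u,v$ of some length at least
$k$. Two chords that meet therefore give repeats satisfying
\eqref{inter}, with $b_1<a_2$ if they cross and $b_1=a_2$ if they share
an endpoint. This is impossible because $k>\linter(\s)$. Now apply
Lemma~\ref{walk} to the walks of $\s$ and $\hat\s$.
\end{proof}

\section{Main Results}

With erasures, segments that are merely similar can be confused. The
measure of this used in \cite{SCT} is the largest number of members of
the $\ell$-spectrum, counted with multiplicity, in a Hamming ball of
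radius $d$:
\[
M_\s(d,\ell)=\max_{\x\in\Sigma^\ell}
\big|\{u\in\{1,\dots,G\}:d_H(\s_u^\ell,\x)\le d\}\big| .
\]
Set
\begin{equation}\label{thr}
\lacrit(\s,D)=\min_{k\ge\lcrit(\s)}\big[k+D\cdot M_\s(D,k+1)\big].
\end{equation}
The following sufficient condition for Question~\ref{q} is the main
theorem of Shomorony, Courtade and Tse.

\begin{theorem}[{\cite[Theorem 2]{SCT}}]\label{main}
If $L>\lacrit(\s,D)$, then every sequence consistent with
$\Rs_{L,D}(\s)$ equals $\s$.
\end{theorem}

We prove it in Section~\ref{ec}. As noted in \cite{SCT}, exchanging the
roles of $\s$ and $\hat\s$ gives a condition that refers only to the
proposed reconstruction.

\begin{cor}
If $\hat\s$ is consistent with $\Rs_{L,D}(\s)$ and
$L>\lacrit(\hat\s,D)$, then $\hat\s=\s$.
\end{cor}

\section{Spectrum Correction by Counting}\label{ec}

Fix $0\le k<L$. Each read $\rd_i$ has $L-k$ \emph{windows}
\[
(r_i[j],\dots,r_i[j+k]),\qquad 0\le j<L-k .
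\]
A window \emph{fits} a word $\x\in\Sigma^{k+1}$ if it agrees with $\x$
at every unerased entry. Let $N(\x)$ be the number of pairs $(i,j)$
whose window fits $\x$. This number depends only on the observed
multiset of reads.

\begin{theorem}\label{count}
If $L>k+D\cdot M_\s(D,k+1)$, then
\begin{equation}\label{floor}
c_\s(\x)=\left\lfloor\frac{N(\x)}{L-k}\right\rfloor
\quad\text{for all }\x\in\Sigma^{k+1}.
\end{equation}
Moreover, every $\hat\s$ consistent with $\Rs_{L,D}(\s)$ has the same
$(k+1)$-spectrum as $\s$.
\end{theorem}

The last assertion is \cite[Theorem 3]{SCT}. Taking $k$ to be a
minimizer in \eqref{thr} and applying Theorem~\ref{clean} gives
Theorem~\ref{main}, so it remains only to prove Theorem~\ref{count}.

\begin{proof}[Proof of Theorem~\ref{count}]
Group the windows by the position $u=i+j$ at which they start in $\s$.
Each $u$ has exactly $L-k$ windows, one for each offset $j$, and each
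of them is a partly erased copy of $\s_u^{k+1}$. How many of them fit a
given $\x$?
\begin{itemize}
\item If $\s_u^{k+1}=\x$, all $L-k$ do.
\item If $d_H(\s_u^{k+1},\x)>D$, none does, since by (a) a window
cannot have all the mismatches erased.
\item Otherwise, choose one base at which $\s_u^{k+1}$ differs from
$\x$. Every window that fits has this base erased, so by (b) at most
$D$ do.
\end{itemize}
The first case occurs for $c_\s(\x)$ positions, and the third for at
most $M_\s(D,k+1)$ positions. Hence
\[
0\le N(\x)-(L-k)\,c_\s(\x)\le D\cdot M_\s(D,k+1)<L-k,
\]
which is \eqref{floor}.

A consistent $\hat\s$ can produce the same reads. The first case alone,
applied to $\hat\s$, gives $(L-k)\,c_{\hat\s}(\x)\le N(\x)$. By
\eqref{floor}, $c_{\hat\s}(\x)\le c_\s(\x)$ for every $\x$. Both sides
sum to $G$ over $\x\in\Sigma^{k+1}$, so equality holds for every $\x$.
\end{proof}

\section{Concluding Remarks}

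In \cite{SCT}, the clean spectrum is read off a consistent assembly,
which must be found first. Formula \eqref{floor} shows that no assembly
is needed for this purpose. The multiplicity of any given word comes
from one pass through the windows.

The proof also shows which hypotheses matter. The constraints (a) and
(b) are used only for the true genome, so Theorem~\ref{main} excludes
every other sequence of length $G$ that could yield the reads by
erasures, however these are placed. The two constraints are also used
separately. With at most $D_1$ erasures per read and $D_2$ per base,
the same proof works with $D_2\cdot M_\s(D_1,k+1)$ in place of
$D\cdot M_\s(D,k+1)$.

A natural next question concerns substitution errors. An extension to
$D/2$ substitutions is mentioned without proof in \cite{SCT}. It is not
part of Theorem~\ref{main}, and we make no claim about it. Our argument
relies on the fact that an erasure never stops a window from fitting
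the word it came from, and a substitution can do so.

\end{document}
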